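# A short proof of the decay estimates for linearized Ginzburg–Landau vortices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Palacios–Pusateri decay estimates for the relativistic Ginzburg–Landau equation linearized at a vortex. One Gronwall argument controls the generalized eigenfunctions of both linearized operators, for all frequencies and all degrees. One inequality in the original main theorem is false in the region $r<t/2$. There we prove its optimal replacement under the same hypothesis, and we find the exact power weight on the data that restores the original inequality. We also improve the numerical lower bound for the internal modes, without using a computer.

## 1. Introduction

### 1.1. Setting

Fix an integer $n\ge1$. The profile $U$ of the vortex of degree $\pm n$ is the increasing solution of
$$U''+r^{-1}U'-n^2r^{-2}U+(1-U^2)U=0,\qquad U(0)=0,\quad U(\infty)=1 .$$
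It has the classical asymptotics ([CEQ, HH]; see also [dP, §1])
$$U\sim c_nr^n\quad(r\to0),\qquad U=1-\frac{n^2}{2r^2}-\frac{n^2(n^2+8)}{8r^4}+O(r^{-6})\quad(r\to\infty),\tag{1}$$
with $c_n>0$. For $\mu\in\{0,2\}$ put
$$H=H_\mu=-\partial_r^2-r^{-1}\partial_r+n^2r^{-2}-(1+\mu)(1-U^2),\qquad \omega(k)=\sqrt{k^2+\mu}.$$
In $L^2(r\,dr)$, the operator $H$ is essentially self-adjoint on $C_c^\infty(0,\infty)$ and has essential spectrum $[0,\infty)$. The linearized equations for a co-rotational perturbation $(\alpha+i\beta)e^{in\theta}$ are
$$\alpha_{tt}+(H_2+2)\alpha=0,\qquad \beta_{tt}+H_0\beta=0 .$$
Write $\alpha_j=\partial_t^j\alpha(0)$ and $\beta_j=\partial_t^j\beta(0)$ for $j=0,1$. We always assume that $\alpha_0,\alpha_1$ lie in the continuous spectral subspace of $H_2$.

Let $\chi$ be a smooth cutoff with values in $[0,1]$, equal to $1$ on $[0,5/4]$ and to $0$ on $[8/5,\infty)$. For $\lambda\in2^{\mathbb Z}$ set
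$$\varphi_\lambda(k)=\chi(k/\lambda)-\chi(2k/\lambda),\qquad P_\lambda=\varphi_\lambda(\sqrt H).$$
Functions of $\sqrt H$ are taken to vanish on the nonpositive spectrum. With $\langle x\rangle=\sqrt{1+x^2}$ and norms in $L^1(r\,dr)$, define
$$\mathcal A=\sum_\lambda\sum_{j=0,1}\langle\lambda\rangle^{2-j}\|P_\lambda\alpha_j\|_{L^1},\qquad
\mathcal B_\vartheta=\sum_\lambda\sum_{j=0,1}\lambda^{1-j}\langle\lambda\rangle^{1/2}\|\langle r\rangle^\vartheta P_\lambda\beta_j\|_{L^1}.$$
Solutions are the sums of their dyadic pieces, and our estimates show that these sums converge absolutely. Implicit constants may depend on $n$.

### 1.2. Previous results

The main theorem of Palacios and Pusateri [PP, Theorem 1.1] asserts that
$$|\alpha(t,r)|\lesssim \mathcal A\,t^{-1},\qquad |\beta(t,r)|\lesssim \mathcal B_0\,t^{-1/2}\langle t-r\rangle^{-1/2}.\tag{2}$$
Their Theorem 1.2 gives estimates in terms of Fourier norms. Their Theorem 6.2 shows, for $n=1$, that the eigenvalues of $H_2+2$ exceed $1.3326$. It uses a Lieb–Thirring inequality and numerical integration.

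Theirs is the only proof of the decay estimates that I know. Following [KST], it constructs, separately for each operator:

- a zero-energy fundamental system;
- a power series for $kr\lesssim1$, with large-$r$ control of all its coefficients;
- an asymptotic series for $kr\gtrsim1$;
- upper and lower bounds for the spectral density, by matching the two series.

For $H_2$ the zero-energy solutions oscillate at infinity. This forces the authors to track a cancellation in the coefficients and to give a separate nonvanishing argument. Each evolution kernel is then estimated in three regions.

Later work treats other operators, namely the Gross–Pitaevskii linearization [CGP, LSS] and the gauged vortex [LPPSS]. The last paper also matches two Weyl solutions for each of its two scalar operators.

### 1.3. Results

**Theorem 1.** For all $t,r>0$,

- **(a)** $|\alpha(t,r)|\lesssim\mathcal A\,t^{-1}$;
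- **(b)** $|\beta(t,r)|\lesssim\mathcal B_0\,t^{-1/2}\,\langle\min(r,|t-r|)\rangle^{-1/2}$;
- **(c)** $|\beta(t,r)|\lesssim\mathcal B_{1/2}\,t^{-1/2}\langle t-r\rangle^{-1/2}$.

Part (a) is the first inequality in (2). For $r\ge t/2$, part (b) is the second. **For $r<t/2$ the second inequality in (2) is false**, as the next result shows.

**Proposition 2.** Let $0\le\vartheta<1/2$. For all $1\le R\le T$ there is a real solution with $0<\mathcal B_\vartheta<\infty$ and
$$\beta(T,R)\gtrsim_\vartheta\mathcal B_\vartheta\,T^{-1/2-\vartheta}R^{-1/2}.$$

Taking $\vartheta=0$ shows that (b) is optimal at every point with $1\le r\le t/2$. Taking $R=1$ and $T\to\infty$ shows that (c) fails with $\mathcal B_\vartheta$ in place of $\mathcal B_{1/2}$ for every $\vartheta<1/2$, including $\vartheta=0$.

The example is an incoming wave that focuses at time $T$. The slip in [PP] is in the proof of their Proposition 4.2, which reduces to $r\ge s$ by symmetry. The kernel is symmetric in $r$ and $s$, but the claimed bound is not.

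We also recover [PP, Theorem 1.2] in full. The transform $\hat f$ is defined in §2.3. The functions $\hat\alpha_0,\hat\alpha_1,\hat\beta_0,\hat\beta_1$ are those called $F_1,G_1,F_2,G_2$ in [PP]. Norms in $k$ are taken with respect to $dk$.

**Theorem 3.** For all $t,r,\eta>0$,
$$|\alpha(t,r)|\lesssim\sum_{j=0,1}\Big(t^{-1}\|\langle k\rangle^{2-j}\hat\alpha_j\|_\infty+t^{-5/4}\|\langle k\rangle^{11/4-j}\hat\alpha_j'\|_2+t^{-7/4}\|\langle k\rangle^{17/4-j}\hat\alpha_j''\|_2\Big),$$
$$|\beta(t,r)|\lesssim_\eta\sum_{j=0,1}\Big(t^{-1/2}\|k^{1-j}\langle k\rangle^{1/2+\eta}\hat\beta_j\|_\infty+t^{-1}\|k^{1-j}\langle k\rangle^{1/2}\hat\beta_j'\|_2\Big).$$

**Theorem 4.** For $n=1$, $\ H_2+2\ge(\sqrt{33}-3)/2=1.372\ldots$

### 1.4. What is simpler

We follow only one solution, the regular one. For $r\le1/\omega$ it is comparable to $U$. From that scale on we write it as $\operatorname{Re}(Zh)$, where $h$ is a Hankel function of order $in\sqrt\mu$. The coefficient $Z$ solves a first-order equation with uniformly integrable coefficients, so $|Z|$ stays constant up to a bounded factor.

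This single fact bounds the eigenfunction from above and its normalizing constant from below. It replaces the four constructions listed in §1.2, for both operators at once. The oscillation at zero energy now helps, since it is what keeps $h$ bounded near the origin.

The resulting formula holds for all $r$ and $k$. The Klein–Gordon estimate then takes two applications of van der Corput's lemma, and the wave estimate needs no cases. Sections 2 and 3 contain the whole proof of Theorem 1, and no result of [PP] is used.

The individual tools are known. Hankel functions of real order serve as comparison solutions in [SSS, LPPSS]. The coefficient $Z$ is a generalized Prüfer variable, as in [KRS]. The field $k\partial_k-r\partial_r$ underlies the transference identity of [KST].

## 2. The eigenfunctions

Put $D=r\partial_r$, $K=k\partial_k$ and $q=n^2-r^2(1-U^2)$. The profile equation reads $D^2U=qU$, and $Hu=k^2u$ reads
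$$D^2u+(k^2r^2+\mu n^2)u=(1+\mu)\,q\,u.\tag{3}$$
We will use
$$U\approx\min(1,r)^n,\qquad |DU|\lesssim U,\qquad |D^mq|\lesssim\langle r\rangle^{-2}\quad(m\le2).\tag{4}$$
To check (4), note that (1) gives $q=-2n^2r^{-2}+O(r^{-4})$ at infinity. Integrate $D^2U=qU$ from either end. The constants of integration vanish because $U$ is bounded. We get $DU=O(r^n)$ at $0$ and $DU=n^2r^{-2}+O(r^{-4})$ at infinity. Hence $D^m(1-U^2-n^2r^{-2})=O(r^{-4})$ at infinity for $m\le2$, and (4) follows.

### 2.1. The regular solution

For $z\in\mathbb C$, the function $Uv$ solves $H(Uv)=zUv$ provided that
$$v(r)=1-\int_0^r\frac{1}{sU(s)^2}\int_0^s\tau U(\tau)^2\big[z+\mu(1-U(\tau)^2)\big]v(\tau)\,d\tau\,ds .$$
Let $M=|z|+\mu$. Since $U$ is increasing, the $l$-th term of the Neumann series is at most $(Mr^2/4)^l/l!$. So there is a solution $v(r,z)$, entire in $z$, with
$$|v-1|\le e^{Mr^2/4}-1,\qquad |Dv|\le\tfrac12Mr^2e^{Mr^2/4}.\tag{5}$$
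For real $z\le-\mu$ all terms are nonnegative, so $v\ge1$. Up to a scalar, $Uv$ is the only solution in $L^2(r\,dr)$ near $0$, since the others grow like $r^{-n}$. Set
$$u(r,k)=U(r)\,v(r,k^2).$$

### 2.2. The main lemma

**Lemma 5.** There is a nowhere vanishing $a\in C^2(0,\infty)$ such that
$$\sqrt{kr}\,u(r,k)=2\operatorname{Re}\big(a(k)e^{ikr}\big)+o(1)\qquad(r\to\infty),\tag{6}$$
locally uniformly in $k>0$. For all $r,k>0$, the function $E=u/\bar a$ has the form
$$E=e^{ikr}b_++e^{-ikr}b_-,\qquad |K^mb_\pm(r,k)|\lesssim\min(1,\langle k\rangle r)\,\langle kr\rangle^{-1/2}\quad(m\le2).\tag{7}$$

*Proof.* Let $r_0=1/(2\omega)$, $N=U(r_0)\approx\langle k\rangle^{-n}$ and $S=K-D$. Throughout the proof, $m\le2$.

**Step 1: $r\le2r_0$.** By (5), $u\approx U$. Cauchy's estimates on the disc $|z-k^2|\le k^2$, together with (4) and (5), give
$$|K^mu|+|K^mDu|\lesssim U.\tag{8}$$
By (3), $D^2u=Wu$, where $W$, $DW$ and $KW$ are bounded because $kr\le1$. Therefore also
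$$|S^mu|+|DS^mu|\lesssim U.\tag{9}$$

**Step 2: $r\ge r_0$.** Let $\nu=n\sqrt\mu$. Let $h(x)=e^{ix}g(x)$ be the multiple of the Hankel function $H^{(1)}_{i\nu}(x)$ for which $\sqrt x\,g(x)\to1$ at infinity. From now on $h$ and $g$ are evaluated at $x=kr$. Then $h$ solves (3) with zero right-hand side, and for $r\ge r_0$,
$$Sh=0,\qquad\operatorname{Im}(\bar h\,Dh)=1,\qquad |D^mg|=|K^mg|\lesssim\langle kr\rangle^{-1/2}.\tag{10}$$

For $x\ge1/2$ the last bound follows from Hankel's expansion [DLMF, §10.17]. When $\mu=0$, the condition $r\ge r_0$ is exactly $x\ge1/2$. When $\mu=2$ the bound also holds for $x\le1/2$. Indeed, $h$ is then a combination of $J_{\pm i\nu}(x)$, and these are $x^{\pm i\nu}$ times entire functions [DLMF, §§10.2, 10.4]. The Wronskian $\operatorname{Im}(\bar h\,Dh)$ is constant, and its value is computed at infinity.

Define
$$Z=i\,(u\,D\bar h-\bar h\,Du).$$
By (3) and (10),
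$$u=\operatorname{Re}(hZ),\qquad DZ=-i(1+\mu)\,q\,\bar h\,\operatorname{Re}(hZ).\tag{11}$$
At $r=r_0$ we have $|h|+|Dh|\lesssim1$. So at that point $|S^mZ|\lesssim N$ by (9), and $|Z|\gtrsim u\gtrsim N$ by (11).

The field $S$ commutes with $D$, annihilates $h$, and sends $q$ to $-Dq$. Applying $S^m$ to (11) and using (4) and (10), we obtain
$$|DS^mZ|\lesssim\rho\sum_{l\le m}|S^lZ|,\qquad \rho=\langle r\rangle^{-2}\langle kr\rangle^{-1}\lesssim\frac1{\omega r}.\tag{12}$$
In particular $\int_{r_0}^\infty\rho\,dr/r\lesssim1$, uniformly in $k$. Gronwall's inequality, used in both directions when $m=0$, gives
$$|Z|\approx N,\qquad|S^mZ|\lesssim N\qquad(r\ge r_0).$$

By (12), $S^mZ$ converges as $r\to\infty$, locally uniformly in $k$. Also $DZ$ and $DSZ$ are $O(N\langle r\rangle^{-2})$. The same holds for $D^2Z$, as one sees by differentiating (11) and using $|h||Dh|\lesssim1$. Hence $K^mZ=(S+D)^mZ$ is $O(N)$ and converges locally uniformly in $k$. Thus $a=\frac12\lim_{r\to\infty}Z$ is $C^2$, satisfies (6), and obeys
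$$|a|\approx N,\qquad |K^m(1/a)|\lesssim1/N.$$

**Step 3: gluing.** The cutoff $\chi_0=\chi(r/r_0)$ equals $1$ for $r\le r_0$ and $0$ for $r\ge2r_0$, and $K^m\chi_0$ is bounded. Put
$$\bar a\,b_+=\chi_0e^{-ikr}u+\tfrac12(1-\chi_0)\,gZ,\qquad \bar a\,b_-=\tfrac12(1-\chi_0)\,\overline{gZ}.$$
On the support of $\chi_0$ we have $kr\le1$, and so
$$U/N\approx\big(\langle k\rangle\min(1,r)\big)^n\lesssim\min(1,\langle k\rangle r).$$
On the support of $1-\chi_0$ we have $\langle k\rangle r\gtrsim1$. Now (7) follows from (8), (10) and Step 2. ∎

### 2.3. The spectral formula

We recall the standard consequence of (6); see [Te, Ch. 9] or [GZ] for background.

The potential of $r^{1/2}Hr^{-1/2}$ is integrable at infinity. So for $\operatorname{Re}k>0$, $\operatorname{Im}k\ge0$ there is a Jost solution $\psi\sim(kr)^{-1/2}e^{ikr}$ of $H\psi=k^2\psi$, with $\psi$ and $D\psi$ continuous in $(r,k)$. For $\operatorname{Im}k>0$ and $r\le s$, the kernel of $(H-k^2)^{-1}$ with respect to $s\,ds$ is
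$$\frac{u(r,k)\,\psi(s,k)}{\psi\,Du-u\,D\psi}.$$
For real $k$, (6) says that $u=a\psi+\bar a\bar\psi$. The denominator is then $-2i\bar a\neq0$, and the kernel has imaginary part $u(r,k)u(s,k)/(4|a|^2)$.

By Stone's formula the positive spectrum is absolutely continuous, and for $\zeta\in C_c(0,\infty)$,
$$\zeta(\sqrt H)f(r)=\frac1{2\pi}\int_0^\infty\zeta(k)E(r,k)\hat f(k)\,k\,dk,\qquad\hat f(k)=\int_0^\infty\overline{E(s,k)}f(s)\,s\,ds.\tag{13}$$
For $f\in L^2$ the last integral is understood in the $L^2$ sense.

The nonpositive spectrum is countable, so $\sum_\lambda P_\lambda$ is the projection onto the continuous subspace. For $\mu=0$ this projection is the identity: if $z\le0$, then $v\ge1$, so $Uv\notin L^2$ and $z$ is not an eigenvalue.

## 3. Proof of Theorem 1

Let $\zeta$ be real and supported in $[\lambda/2,2\lambda]$, with $|\zeta^{(m)}|\lesssim\lambda^{-m}$ for $m\le2$. Set
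$$\mathcal K_\zeta(t,r,s)=\frac1{2\pi}\int e^{it\omega}\zeta(k)\,E(r,k)\overline{E(s,k)}\,k\,dk .$$
The product $E(r,k)\overline{E(s,k)}$ is real. Choose such a cutoff $\tilde\varphi_\lambda$ equal to $1$ on $\operatorname{supp}\varphi_\lambda$. By (13), the $\lambda$-piece of the solution is the sum of two terms:

- the kernel $\operatorname{Re}\mathcal K_\zeta$, with $\zeta=\tilde\varphi_\lambda$, applied to the $\lambda$-piece of the initial position;
- the kernel $\omega(\lambda)^{-1}\operatorname{Im}\mathcal K_\zeta$, with $\zeta=\tilde\varphi_\lambda\,\omega(\lambda)/\omega$, applied to the $\lambda$-piece of the initial velocity.

It therefore suffices to bound $\mathcal K_\zeta$ pointwise and sum over $\lambda$. By (7), $\mathcal K_\zeta$ is a sum of four integrals
$$I=\int e^{i\Theta}A\,dk,\qquad\Theta=t\omega(k)+k(\pm r\pm s),\qquad|A^{(m)}|\lesssim\frac{\lambda^{1-m}}{\langle\lambda r\rangle^{1/2}\langle\lambda s\rangle^{1/2}}\quad(m\le2),$$
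with $A$ supported in $[\lambda/2,2\lambda]$.

**Part (a), $\mu=2$.** We must show that $|I|\lesssim\langle\lambda\rangle^2/t$. Van der Corput's lemma [St, Ch. VIII, §1.2] gives
$$|I|\lesssim\frac{\|A'\|_1}{\min|\Theta'|}\quad\text{if $\Theta'$ is monotone},\qquad\text{and}\qquad |I|\lesssim\frac{\|A'\|_1}{\min|\Theta''|^{1/2}}.$$
On $[\lambda/2,2\lambda]$ we have $\omega'\approx\lambda/\langle\lambda\rangle$ and $\Theta''\approx t\langle\lambda\rangle^{-3}$.

If $r+s\le\frac12t\omega'(\lambda/2)$, then $\Theta'\gtrsim t\lambda/\langle\lambda\rangle$ and $\|A'\|_1\lesssim\lambda$. The first bound gives $|I|\lesssim\langle\lambda\rangle/t$.

Otherwise $\max(r,s)\gtrsim t\lambda/\langle\lambda\rangle$, so $\|A'\|_1\lesssim(\langle\lambda\rangle/t)^{1/2}$. The second bound gives $|I|\lesssim\langle\lambda\rangle^2/t$.

**Parts (b) and (c), $\mu=0$.** Let $d=|t\pm r\pm s|$. The phase is linear, so two integrations by parts give
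$$|I|\lesssim\lambda^2\langle\lambda r\rangle^{-1/2}\langle\lambda s\rangle^{-1/2}\langle\lambda d\rangle^{-2}.\tag{14}$$
We claim that, both for $x=\min(r,|t-r|)$ and for $x=d$,
$$|I|\lesssim\lambda^2\langle\lambda t\rangle^{-1/2}\langle\lambda x\rangle^{-1/2}\le\lambda\langle\lambda\rangle^{1/2}\,t^{-1/2}\langle x\rangle^{-1/2}.\tag{15}$$
The second inequality follows from $\lambda\langle x\rangle\le\langle\lambda\rangle\langle\lambda x\rangle$.

Since $|t-r|\le s+d$, we have $\langle\lambda(t-r)\rangle\lesssim\langle\lambda s\rangle\langle\lambda d\rangle$. Also $\max(r,|t-r|)\ge t/2$. So (14) gives (15) for the first choice of $x$, which proves (b).

Since $t\le r+s+d$, we have $\langle\lambda t\rangle\lesssim\langle\lambda r\rangle\langle\lambda s\rangle\langle\lambda d\rangle$. So (14) gives (15) for $x=d$. As $\langle d\rangle^{-1/2}\lesssim\langle s\rangle^{1/2}\langle t-r\rangle^{-1/2}$, this proves (c). ∎

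## 4. Proof of Proposition 2

Take $\mu=0$ and consider the real solution
$$\beta(t,s)=\frac1{2\pi}\int\cos\big((t-T)k\big)\,\varphi_1(k)\,E(s,k)\overline{E(R,k)}\,k\,dk .$$
The pieces $P_\lambda\beta_j$ vanish unless $\lambda\in\{\frac12,1,2\}$. They are real or imaginary parts of $\mathcal K_\zeta(T,s,R)$ with $\zeta=k^j\varphi_1\varphi_\lambda$. By (14), and since $\vartheta<1/2$ and $1\le R\le T$,
$$\mathcal B_\vartheta\lesssim R^{-1/2}\sum_{\pm,\pm}\int_0^\infty\frac{\langle s\rangle^{\vartheta+1/2}}{\langle T\pm R\pm s\rangle^{2}}\,ds\lesssim_\vartheta R^{-1/2}\,T^{\vartheta+1/2}.$$
On the other hand,
$$R\,\beta(T,R)=\frac1{2\pi}\int\varphi_1(k)\,kR\,|E(R,k)|^2\,dk .$$
This is a continuous function of $R$ alone. It is positive, because $\varphi_1\ge0$ and $v(R,\cdot)$ is a nonzero entire function. By (6) and the Riemann–Lebesgue lemma, it tends to $\pi^{-1}\int\varphi_1>0$ as $R\to\infty$. Hence $\beta(T,R)\gtrsim R^{-1}$ for all $R\ge1$. The two bounds together prove the proposition. ∎

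## 5. Proof of Theorem 3

Let $F$ be $\hat\alpha_j$ or $\hat\beta_j$. By (7), (13) and complex conjugation, it suffices to bound $\sum_\lambda|I_\lambda|$, where
$$I_\lambda=\int e^{i\Theta}A\,dk,\qquad\Theta=t\omega\pm kr,\qquad A=\varphi_\lambda\,b\,k\,\omega^{-j}F,$$
and $b$ obeys the bounds in (7).

### The case $\mu=2$

Normalize $F$ so that the $j$-th summand in the estimate for $\alpha$ equals $1/t$. Put
$$\delta=t^{-1/2}\langle\lambda\rangle^{3/2},\qquad\sigma=\lambda/\delta,\qquad\tau=t^{1/2}\lambda\ge\sigma .$$
On $[\lambda/2,2\lambda]$ we then have $\Theta''\approx\delta^{-2}$ and
$$\|F\|_\infty+\delta^{1/2}\|F'\|_2+\delta^{3/2}\|F''\|_2\lesssim\langle\lambda\rangle^{j-2}.\tag{16}$$

*Blocks with $r\le\frac12t\omega'(\lambda/2)$.* Here $\Theta'\approx\gamma:=t\lambda/\langle\lambda\rangle$ and $|\Theta^{(m+1)}|\lesssim\gamma\lambda^{-m}$ for $m\le 2$. Two integrations by parts, Cauchy–Schwarz and (16) give
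$$|I_\lambda|\lesssim\gamma^{-2}\sum_{m\le2}\lambda^{m-2}\|A^{(m)}\|_1\lesssim\frac{1+\sigma^{3/2}}{t^2\lambda^2}.$$
Trivially, $|I_\lambda|\lesssim\lambda^2$. Thus $|I_\lambda|\lesssim t^{-1}\min(\tau^2,\tau^{-1/2})$, and these blocks contribute $O(1/t)$.

*The remaining blocks.* Now $r\gtrsim t\lambda/\langle\lambda\rangle$, so (7) and (16) give
$$\|A\|_\infty\lesssim(t\delta)^{-1},\qquad\|A'\|_2\lesssim(t\delta)^{-1}(\lambda^{-1/2}+\delta^{-1/2}).$$
In particular $|I_\lambda|\lesssim\sigma/t$.

Suppose that $\sigma\ge1$. Let $J\subset[\lambda/2,2\lambda]$ be an interval on which $|\Theta'|\ge L/\delta$, with $L\gtrsim1$. Then
$$\int_J(\Theta')^{-2}\lesssim\delta^2\int_J\Theta''(\Theta')^{-2}\le\delta^3/L.$$
One integration by parts and Cauchy–Schwarz give
$$\Big|\int_Je^{i\Theta}A\Big|\lesssim\frac\delta L\|A\|_\infty+\Big(\frac{\delta^3}L\Big)^{1/2}\|A'\|_2\lesssim t^{-1}L^{-1/2}.\tag{17}$$
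The part of the block where $|\Theta'|<1/\delta$ is an interval of length $O(\delta)$. So (17) with $L=1$ shows that $|I_\lambda|\lesssim1/t$.

The function $\Theta'$ has at most one zero. So for all but at most five values of $\lambda$ it has none in $[\lambda/4,4\lambda]$. For those $\lambda$ we have $|\Theta'|\gtrsim\lambda\delta^{-2}$ on the whole block, and (17) applies with $L\approx\sigma$.

Apart from at most five terms of size $O(1/t)$, we have shown that $|I_\lambda|\lesssim t^{-1}\min(\sigma,\sigma^{-1/2})$. This sums to $O(1/t)$, because $\sigma\approx t^{1/2}\lambda$ for $\lambda\le1$ and $\sigma\approx(t/\lambda)^{1/2}$ for $\lambda\ge1$.

### The case $\mu=0$

Let $X=\|k^{1-j}\langle k\rangle^{1/2+\eta}F\|_\infty$ and $Y=\|k^{1-j}\langle k\rangle^{1/2}F'\|_2$. If $r\ge t/2$, then
$$\sum_\lambda|I_\lambda|\lesssim X\int_0^\infty(kt)^{-1/2}\langle k\rangle^{-1/2-\eta}\,dk\lesssim_\eta t^{-1/2}X .$$
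If $r<t/2$, use the trivial bound $|I_\lambda|\lesssim\lambda^{1/2}X$ for $\lambda\le1/t$. For $\lambda>1/t$, one integration by parts gives
$$|I_\lambda|\lesssim t^{-1}\lambda^{-1/2}X+t^{-1}\int\varphi_\lambda\,|b|\,k^{1-j}|F'|\,dk .$$
Summing, we get
$$\sum_\lambda|I_\lambda|\lesssim t^{-1/2}X+t^{-1}Y\,\|\langle k\rangle^{-1/2}b\|_2 .$$
By (7),
$$\langle k\rangle^{-1}|b|^2\lesssim\min(r,k^{-1})\langle kr\rangle^{-1}\lesssim r\langle kr\rangle^{-2}.$$
So the last norm is $O(1)$. ∎

## 6. Proof of Theorem 4

Let $n=1$, $y=1-U^2$ and $c=U/r-U'$. The profile equation gives
$$U''=c/r-yU,\qquad(r^2c)'=r^2yU,\qquad(U/r)'=-c/r .$$
Hence $0<c<1/r$, and $yU/r$ is decreasing. Also $U''/U$ tends to $-3/4$ at $0$ and to $0$ at infinity.

*The profile is concave.* Differentiating the first identity gives
$$-U'''-3U''/r-(1-3U^2)U'=2yU/r .$$
Let $\mathcal M=-\partial_r^2-3r^{-1}\partial_r+3r^{-2}-1+3U^2$. One more differentiation, and a direct computation of $\mathcal MU$, give
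$$\mathcal MU''=2(yU/r)'-6U(U')^2<0,\qquad\mathcal MU=2c/r+2U^3>0 .$$
Suppose that $U''/U$ had a positive maximum $p$. Then $pU-U''\ge0$ would vanish at an interior point, and there $\mathcal M(pU-U'')\le0$. This contradicts the last display, so $U''\le0$.

*A differential inequality.* We have
$$(4UU'/r-y^2)'=4cU''\le0,$$
and $4UU'/r-y^2\to0$ at infinity. Thus $4UU'/r\ge y^2$. By the inequality of arithmetic and geometric means,
$$U/r+3U'\ge\sqrt3\,y .$$

*A supersolution.* Let $\kappa=(\sqrt{11}-\sqrt3)/2$. Then $\Lambda:=\sqrt3\,\kappa=2-\kappa^2=(\sqrt{33}-3)/2$. The positive function $f=U\exp(-\kappa\int_0^rU)$ satisfies
$$\frac{(H_2+2)f}{f}=\kappa\Big(\frac Ur+3U'\Big)+(2-\kappa^2)U^2\ge\Lambda y+\Lambda U^2=\Lambda .$$
For $\phi\in C_c^\infty(0,\infty)$, integration by parts now gives
$$\langle(H_2+2)\phi,\phi\rangle=\int_0^\infty\Big(f^2\,|(\phi/f)'|^2+\frac{(H_2+2)f}{f}\,|\phi|^2\Big)r\,dr\ge\Lambda\|\phi\|^2 .$$
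Since $C_c^\infty(0,\infty)$ is a core, the theorem follows. ∎
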